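\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pt}{\widetilde{\mathbb{P}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Pb}{\overline{\Phi}}

\begin{document}

\title{The law of the winner in a random tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the winner of a tournament with independent matches and bounded gains. The schedule, the scoring rule and the laws of the matches are arbitrary. We prove that the joint law of the winner and of all his results changes by at most $C/\sigma$ in total variation when the players' results are made independent. Here $\sigma$ is the smallest standard deviation of a score and $C$ is an absolute constant. The bound does not depend on the number of players and its order is optimal. It yields the uniqueness of the top score for players of unequal strengths, and an explicit approximation of all the winning probabilities in the Bradley-Terry model, uniformly over the strengths. In random environment, where only the growth exponent of the number of potential winners was known, we obtain its exact order and a local limit theorem for the rank of the winner. We also treat the critical case, and show that the square root law predicted by Ben-Naim and Hengartner has a logarithmic correction.
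\end{abstract}

\noindent
{\small {\bf Keywords and phrases:} random tournament, Bradley-Terry model, random environment, total variation, extreme values.}

\section{Introduction and Results}

We study tournaments between $N$ players in which different pairs obtain independent results. For $i<j$, the points that $i$ and $j$ earn against each other form a random vector $(X_{i,j},X_{j,i})$ of $[0,1]^2$. The score of player $i$ is
\[S_i=c_i+\sum_{j\ne i}X_{i,j}\enspace,\]
where $c_i$ is a deterministic handicap. The title is contested by the players of a set $I\subset\{1,\ldots,N\}$. They are listed by decreasing score as $W_1,W_2,\ldots$, and $W=W_1$ is the winner. Ties are broken in favor of the largest $\xi_i$, where the $\xi_i$ are uniform on $[0,1]$, independent of each other and of the matches.

The law of $(X_{i,j},X_{j,i})$ is arbitrary and may depend on the pair. This allows draws, the three-point rule (after rescaling) and incomplete schedules. It also includes the degrees of an inhomogeneous random graph, for which $X_{i,j}=X_{j,i}$. Our main example is the Bradley-Terry model \cite{BT,Zer}. There, all players contest the title, $c_i=0$, and $X_{i,j}=1-X_{j,i}$ is a Bernoulli variable with parameter $v_i/(v_i+v_j)$, for some strengths $v_1\ge\cdots\ge v_N>0$. With this ordering, $W$ is the rank in strength of the champion.

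The basic problem is to find the law of $W$. Each score is a sum of independent variables and is well understood. However, every match enters two scores, and the winner is selected by an event which may be very unlikely for each given player. The closest works are the following.

\begin{itemize}
\item Chetrite, Diel and Lerasle \cite{CDL} ask how many players can win in the Bradley-Terry model with i.i.d.\ strengths. They show that the best player wins under a convexity and a moment condition. For strengths bounded by $1$, with a tail of index $\alpha<2$ at $1$, they prove that $W=N^{1-\alpha/2+o(1)}$. Theorem~\ref{thm:BT} below approximates the law of $W$ for arbitrary strengths, and Theorem~\ref{thm:env} gives its limit in their setting.

\item Ben-Naim and Hengartner \cite{BH} consider a league where the better team wins each match with a fixed probability. A scaling argument leads them to a champion of rank $\sqrt N$. They point out that this argument ignores the correlations between scores, which they expect to affect the law of the winner. Theorem~\ref{thm:main} shows that this effect vanishes as the number of matches grows, and Theorem~\ref{thm:BH} that the correct scale is $\sqrt{N/\log N}$.

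\item Since Huber \cite{Hub}, the largest score has been studied through negative dependence, see \cite{MR}. For equally strong players, limit laws of the extreme scores are given by Malinovsky \cite{Mal}. Epstein's conjecture that the top score is unique was proved by Malinovsky and Moon \cite{MM}, and extended to more general outcomes by Amir and Malinovsky \cite{AM}, again for equally strong players. Theorem~\ref{thm:tie} removes this symmetry.

\item Isaev, Rodionov, Zhang and Zhukovskii \cite{IRZZ} give mixing conditions under which the distribution function of a maximum is close to that of independent copies. This concerns the value of the maximum and not its location. Belloni, Fang and Shen \cite{BFS} approximate the law of a maximizer by means of high-dimensional central limit theorems, whose error bounds grow with the dimension.
\end{itemize}

We call $R_i=(\xi_i,(X_{i,j})_{j\ne i})$ the record of player $i$. Let $\Pt$ be the probability under which the records are independent, each with the same law as under $\P$. For a function $Z$ of the records, we write
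\[\Delta(Z)=\sup_A\big|\P(Z\in A)-\Pt(Z\in A)\big|,\qquad\text{and we set}\qquad \sigma^2=\min_{i\in I}\Var S_i\enspace.\]
The standard Gaussian density and distribution function are $\varphi$ and $\Phi$, and $\Pb=1-\Phi$. The letters $C,c$ stand for positive absolute constants which may vary between occurrences. The main result is the following.

\begin{theorem}\label{thm:main}
In every tournament with $\sigma\ge2$,
\begin{equation}\label{eq:main}
\Delta(W,R_W)\le \frac C\sigma\enspace.
\end{equation}
Moreover, for $1\le k\le |I|$,
\begin{equation}\label{eq:topk}
\Delta(W_1,\ldots,W_k)\le Ck^2\,\frac{(\log\sigma)^3}{\sigma^{2/3}}\enspace.
\end{equation}
\end{theorem}

\begin{remark}
No relation between $N$ and $\sigma$ is required. When $\log N$ is larger than $\sigma^2$, the winning score can be a large deviation for which the Gaussian approximation fails, and the theorem still applies. It also applies when a few favorites compete with a large crowd of outsiders.
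\end{remark}

\begin{remark}
The order of \eqref{eq:main} is optimal, even for $W$ alone and for constant-sum matches. Let $I=\{1,2\}$ and let both players have fair Bernoulli matches against $n$ other players. Let $X_{1,2}=1-X_{2,1}$ be uniform on $\{1/3,3/4\}$. This last match matters only when the two binomial totals are equal. In that case player $1$ wins with probability $1/2$ under $\P$ and $3/4$ under $\Pt$. Hence $\Delta(W)=\frac14\binom{2n}{n}4^{-n}\ge c/\sigma$. We do not claim that \eqref{eq:topk} is optimal.
\end{remark}

A first consequence is that the tie-break is rarely needed.

\begin{theorem}\label{thm:tie}
In every tournament, the probability that several players of $I$ share the top score is at most $C\sqrt{\log|I|}/\sigma$.
\end{theorem}

For the random graph $G(N,p)$ with $p\le1/2$, this bound tends to $0$ when $Np/\log N\to\infty$, which is the classical condition for a unique vertex of maximal degree \cite[Chapter~3]{Bol}.

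We turn to the Bradley-Terry model. Let $(G_r)$ be i.i.d.\ standard Gaussian variables. For a sequence $x=(x_r)$ of real numbers, the probability that $G_r-x_r$ is the largest of the $G_j-x_j$ is
\[g_r(x)=\int_{\mathbb R}\varphi(t+x_r)\prod_{j\ne r}\Phi(t+x_j)\,dt\enspace.\]
These are the choice probabilities of Thurstone's model \cite{Thu}.

\begin{theorem}\label{thm:BT}
Consider the Bradley-Terry model with any strengths $v_1\ge\cdots\ge v_N>0$, and let
\[s^2=\sum_{j=1}^N\frac{v_1v_j}{(v_1+v_j)^2},\qquad x_r=s\log\frac{v_1}{v_r}\enspace.\]
Then
\begin{equation}\label{eq:BT}
\sum_{r=1}^N\big|\P(W=r)-g_r(x)\big|\le C\,\frac{(\log(2+s))^{3/2}}{s}\enspace.
\end{equation}
The top score is shared with probability at most $C\sqrt{\log(2+s)}/s$. Finally, $\P(W>k)\le10e^{-k/8}$ for every integer $k\ge32s^2$.
\end{theorem}

\begin{remark}
We have $\frac14\sum_jv_j/v_1\le s^2\le\sum_jv_j/v_1$. For i.i.d.\ strengths with a finite mean, $s\to\infty$ almost surely. Thus \eqref{eq:BT} gives the asymptotic quenched law of the winner for every such distribution, without any regularity assumption. When $s$ stays bounded, \eqref{eq:BT} gives no information, but the last statement shows that the number of potential winners stays bounded.
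\end{remark}

Now let the strengths $V_1\ge\cdots\ge V_N$ be the ordered values of the first $N$ terms of an i.i.d.\ sequence $(U_i)$, distributed as a positive variable $U$ whose support has maximum $1$. Write $\P_V$ for the probability given the strengths, $s_N$ for the corresponding value of $s$, and
\[Q(x)=\P(U\ge x),\qquad \vartheta=\E\Big[\frac U{(1+U)^2}\Big]\enspace.\]
The assumption used in \cite{CDL} is that, for some $\alpha\in[0,2)$,
\begin{equation}\label{eq:A}\tag{\textbf{A}}
Q(1-u)=u^{\alpha+o(1)}\qquad\text{as }u\to0\enspace.
\end{equation}
We define probability densities on $\mathbb R_+$ by
\[\psi_0=\mathbf 1_{[0,1]},\qquad \psi_\alpha(y)=\frac{\exp(-y^{1/\alpha})}{\Gamma(1+\alpha)}\quad(\alpha>0)\enspace.\]

\begin{theorem}\label{thm:env}
\begin{enumerate}
\item Assume \eqref{eq:A} and let $t_N$ solve $\sum_{r}\Pb(t_N-s_N\log V_r)=1$. Almost surely, $t_N\sim\sqrt{(2-\alpha)\log N}$ and
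\[\sum_{r=1}^N\big|\P_V(W=r)-\Pb(t_N-s_N\log V_r)\big|\to0\enspace.\]
\item Assume that $u\mapsto Q(1-u)$ is regularly varying at $0$ with index $\alpha\in[0,2)$, and let
\[K_N=N\,Q\bigg(1-\frac1{\sqrt{(2-\alpha)\vartheta N\log N}}\bigg)\enspace.\]
Almost surely,
\[\sum_{r\ge1}\Big|\P_V(W=r)-\frac1{K_N}\psi_\alpha\Big(\frac r{K_N}\Big)\Big|\to0\enspace.\]
\item Assume that $Q(1-u)\sim\kappa u^2$ with $\kappa>0$. Let $T_1<T_2<\cdots$ be the points of a Poisson process of rate $1$ on $\mathbb R_+$, and $x^*_r=\sqrt{\vartheta T_r/\kappa}$. Then $(\P_V(W=r))_{r\ge1}$ converges in distribution, in $\ell^1$, to $(g_r(x^*))_{r\ge1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $Q(1-u)\sim\kappa u^\alpha$ with $\alpha<2$, the number of potential winners is therefore of exact order
\[K_N\sim\frac{\kappa\,N^{1-\alpha/2}}{\big((2-\alpha)\vartheta\log N\big)^{\alpha/2}}\enspace.\]
For uniform strengths, $W\sqrt{(\log2-\frac12)(\log N)/N}$ is asymptotically a standard exponential variable. At the critical index $\alpha=2$, every fixed rank keeps a positive chance of winning, and this chance remains random in the limit.
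\end{remark}

The same method applies to the league of Ben-Naim and Hengartner.

\begin{theorem}\label{thm:BH}
Let $p\in(1/2,1)$. Suppose that all players contest the title, that $c_i=0$, and that $X_{i,j}=1-X_{j,i}$ is Bernoulli with parameter $p$ for all $i<j$. Then
\[\sum_{r\ge1}\Big|\P(W=r)-\frac{e^{-r/K_N}}{K_N}\Big|\to0,\qquad\text{where }K_N=\frac{\sqrt{p(1-p)}}{2p-1}\sqrt{\frac N{\log N}}\enspace.\]
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:tie} are proved in Section~\ref{sec:main}, and the three other theorems in Section~\ref{sec:appl}. An appendix collects some classical estimates and an elementary inequality.

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:tie}}\label{sec:main}

We may assume that $\sigma$ is larger than a suitable absolute constant, and all inequalities below are written under this assumption. Sums over players run over $I$.

For Theorem~\ref{thm:main}, we may also assume that each score contains a small independent continuous term. Indeed, add a player $0\notin I$ with $X_{i,0}=\epsilon\xi_i$ and $X_{0,i}=0$. The records carry the same information and the variances increase. Almost surely under $\P$ and $\Pt$, the ranking is the original one for $\epsilon$ small enough, so we can let $\epsilon\to0$ at the end. After this reduction there are no ties, and the functions
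\[\pi_i(t)=\P(S_i>t),\qquad \Lambda(t)=\sum_{i}\pi_i(t)\]
are continuous. The two laws of $(W,R_W)$ have densities
\[p_i=\P(W=i\mid R_i)\qquad\text{and}\qquad \tilde p_i=\prod_{l\ne i}\big(1-\pi_l(S_i)\big)\]
with respect to the same measure $\sum_i\delta_i\otimes\mathrm{Law}(R_i)$. Hence
\begin{equation}\label{eq:tv}
\Delta(W,R_W)=\sum_i\E\big[(\tilde p_i-p_i)_+\big]\enspace.
\end{equation}
We first show that, given $R_i$, the probability that no rival exceeds $S_i$ factorizes, with an error much smaller than $1/\sigma$. The factors are conditional probabilities. The main difficulty is then to remove the conditioning, because the level $S_i$ is itself a function of $R_i$ and may be very atypical.

\subsection{Influence of one match on one score}

In this subsection, $S$ is a constant plus a finite sum of independent variables $X_j\in[0,1]$, with $\Var S=s^2\ge\sigma^2$. We write
\[\pi(t)=\P(S>t),\qquad a(t)=\P(|S-t|\le1),\qquad w_j(t)=\Var\big(\P(S>t\mid X_j)\big)\enspace.\]

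\begin{lemma}\label{lem:tail}
For every real $t$,
\begin{equation}\label{eq:hazard}
a(t)\le\frac C\sigma\,\pi(t)\sqrt{\log\frac e{\pi(t)}}+e^{-c\sigma^2}\enspace.
\end{equation}
Consequently, with $h=C_0\sqrt{\log\sigma}/\sigma$ for an absolute constant $C_0\ge1$,
\begin{equation}\label{eq:h}
a(t)\le C/\sigma,\qquad a(t)\le h\pi(t)+\sigma^{-10}\enspace,
\end{equation}
and, for every integer $0\le K\le\sqrt\sigma$,
\begin{equation}\label{eq:shift}
\pi(t-K)\le2\pi(t)+\sigma^{-8}\enspace.
\end{equation}
\end{lemma}

\begin{proof}
We use Cram\'er's change of measure. Suppose that $\E S=0$. For $0\le\lambda\le1$, let $\P_\lambda$ have density proportional to $e^{\lambda S}$ and let $m(\lambda)=\E_\lambda S$. The law of each summand is multiplied by a density lying in $[e^{-\lambda},e^\lambda]$. Therefore
\begin{equation}\label{eq:tilt}
e^{-\lambda}s^2\le m'(\lambda)=\Var_\lambda S\le e^\lambda s^2\enspace,
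\end{equation}
and
\[J(\lambda):=\lambda m(\lambda)-\log\E e^{\lambda S}=\int_0^\lambda um'(u)\,du\ge\frac{\lambda^2s^2}{2e}\enspace.\]
Fix a small absolute constant $\lambda_0$. If $t\le0$, the Berry-Esseen bound gives $\pi(t)\ge1/3$ and $a(t)\le C/s$. If $t>m(\lambda_0)$, Markov's inequality gives $a(t)\le e^{1-J(\lambda_0)}\le e^{-c\sigma^2}$.

In the remaining case, $t=m(\lambda)$ with $0<\lambda\le\lambda_0$, and for every Borel set $B$,
\[\P(S\in B)=e^{-J(\lambda)}\,\E_\lambda\big[e^{-\lambda(S-t)};S\in B\big]\enspace.\]
Let $b=\min(s,1/\lambda)$, which is large since $\lambda_0$ is small. The Berry-Esseen bound under $\P_\lambda$ gives
\[a(t)\le\frac Cs e^{-J(\lambda)},\qquad \pi(t)\ge e^{-J(\lambda)-1}\,\P_\lambda(0<S-t\le b)\ge\frac{cb}s e^{-J(\lambda)}\enspace.\]
Thus $a(t)\le C\max(1/s,\lambda)\pi(t)$. Since $\pi(t)\le e^{-J(\lambda)}$, we also have $\lambda s\le\sqrt{2e\log(1/\pi(t))}$. This proves \eqref{eq:hazard}.

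The function $y\sqrt{\log(e/y)}$ is increasing on $[0,1]$. Considering separately $\pi(t)\ge\sigma^{-10}$ and $\pi(t)<\sigma^{-10}$, we get \eqref{eq:h}. It follows that $\pi(t-1)\le(1+h)\pi(t)+\sigma^{-10}$, and $K$ iterations give \eqref{eq:shift}.
\end{proof}

Far in the tail, a single match can change $\pi(t)$ by a large factor. The next lemma shows that the total influence of the matches is nevertheless small. Its last bound is in the spirit of the level-one inequality for Boolean functions \cite{Tal}.

\begin{lemma}\label{lem:infl}
For all $t$ and $j$, we have $|\P(S>t\mid X_j)-\pi(t)|\le a(t)$ and
\[w_j(t)\le4h^2\pi(t)^2+4\sigma^{-10}\pi(t),\qquad \sum_jw_j(t)\le\pi(t)\enspace.\]
If $\pi(t)\le\sigma^{-8}$, then $\sum_jw_j(t)\le3\sigma^{-4}\pi(t)$.
\end{lemma}

\begin{proof}
We omit $t$ and set $Y_j=\P(S>t\mid X_j)-\pi$. Changing the value of $X_j$ can modify $\Ind{S>t}$ only if $|S-t|\le1$, so $|Y_j|\le a$. As $\E|Y_j|\le2\pi$, we get $w_j\le\min(a^2,2a\pi)$. The bound on $w_j$ follows, since $a\le2\max(h\pi,\sigma^{-10})$.

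Let $L=\sum_jY_j$ and $w=\sum_jw_j$. The $Y_j$ are independent and centered, and
\[w=\E L^2=\E\big[L\Ind{S>t}\big]\enspace.\]
The Cauchy-Schwarz inequality gives $w\le\pi$, and H\"older's inequality gives
\[w^4\le\pi^3\,\E L^4\le\pi^3(3w^2+a^2w)\enspace.\]
Hence $w\le\pi\max\big(\sqrt{6\pi},(2a^2)^{1/3}\big)$. If $\pi\le\sigma^{-8}$, then $a\le\sigma^{-8}$ by \eqref{eq:h}, and the last claim follows.
\end{proof}

For $S=S_i$ and the summand $X_{i,j}$, these quantities are denoted by $a_i(t)$ and $w_{i,j}(t)$.

\subsection{Independence at fixed levels}

We now decouple the matches one after the other. This procedure is used in \cite{Hub} and \cite{CDL} to obtain a one-sided comparison for constant-sum matches. Here we bound the size of each step.

\begin{lemma}\label{lem:levels}
For all real numbers $t_1\le\cdots\le t_n$,
\begin{equation}\label{eq:levels}
\Delta\Big(\big(\Ind{S_i>t_b}\big)_{i\in I,\,b\le n}\Big)\le Cn^2\big(1+\Lambda(t_1)\big)^2\,\frac{\log\sigma}{\sigma^2}\enspace.
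\end{equation}
Moreover, for every real $t$,
\begin{equation}\label{eq:orthant}
\Big|\P\Big(\max_{i\in I}S_i\le t\Big)-\prod_{i\in I}\big(1-\pi_i(t)\big)\Big|\le C\,\frac{(\log\sigma)^3}{\sigma^2}\enspace.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be a function of the array of indicators, with values in $[0,1]$. We go from $\P$ to $\Pt$ by replacing, for one pair at a time, the law of $(X_{i,j},X_{j,i})$ by the product of its marginals. Only the pairs contained in $I$ matter.

Consider the step associated with $\{i,j\}$. The variables $S_i'=S_i-X_{i,j}$ and $S_j'=S_j-X_{j,i}$ involve disjoint sets of pairs. They are therefore independent, and their laws are not affected by the previous steps. Given the results of all the other pairs, $f$ is a function of the numbers of levels exceeded by $S_i$ and by $S_j$. Taking second differences, we can write
\[f=f_1(X_{i,j})+f_2(X_{j,i})+\sum_{b,d\le n}\gamma_{b,d}\,\Ind{S_i>t_b}\Ind{S_j>t_d},\qquad|\gamma_{b,d}|\le2\enspace.\]
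The step thus changes $\E f$ by at most
\[2\sum_{b,d}\E\big|H(t_b-S_i',t_d-S_j')\big|,\qquad H(x,y)=\Cov\big(\Ind{X_{i,j}>x},\Ind{X_{j,i}>y}\big)\enspace.\]
Let $H^+$ and $H^-$ be the same covariances for the increasing and the decreasing couplings of the two marginals. The Fr\'echet-Hoeffding bounds give $H^-\le H\le H^+$ and $H^-\le0\le H^+$, so $|H|\le H^+-H^-$. By independence of $S_i'$ and $S_j'$, the number $\E H^\pm(t_b-S_i',t_d-S_j')$ is the covariance of $\P(S_i>t_b\mid X_{i,j})$ and $\P(S_j>t_d\mid X_{j,i})$ under the corresponding coupling. Summing over all steps, the total change is at most
\[4\sum_{b,d}\ \sum_{i<j}\sqrt{w_{i,j}(t_b)\,w_{j,i}(t_d)}\enspace.\]

Fix $b,d$ and let $I_0=\{i:\pi_i(t_1)<\sigma^{-8}\}$. If $i\notin I_0$ and $t\ge t_1$, then $\sqrt{w_{i,j}(t)}\le a_i(t)\le2h\pi_i(t_1)$. The pairs which avoid $I_0$ therefore contribute at most $4h^2\Lambda(t_1)^2$ to the inner sum. By the Cauchy-Schwarz inequality and Lemma~\ref{lem:infl}, the other pairs contribute at most
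\[2\big(3\sigma^{-4}\Lambda(t_1)\big)^{1/2}\Lambda(t_1)^{1/2}\enspace.\]
This proves \eqref{eq:levels}, and hence \eqref{eq:orthant} when $\Lambda(t)\le2\log\sigma+1$. Otherwise, choose $I'\subset I$ with $2\log\sigma\le\sum_{i\in I'}\pi_i(t)\le2\log\sigma+1$. Applying \eqref{eq:levels} to $I'$ shows that both terms in \eqref{eq:orthant} are at most $\sigma^{-2}+C(\log\sigma)^3\sigma^{-2}$.
\end{proof}

\subsection{Effect of a record on the rivals}

For $l\ne i$ and $J\subset I$, define
\[Y_{i,l}(t)=\P(S_l>t\mid X_{i,l})-\pi_l(t),\qquad Z_i^J(t)=\sum_{l\in J\setminus\{i\}}Y_{i,l}(t),\qquad Z_i=Z_i^I\enspace,\]
using regular conditional laws. Thus $Z_i(t)$ is the change in the expected number of rivals above $t$ when $R_i$ is revealed. For fixed $i$, the processes $Y_{i,l}$ are independent and centered. Moreover, $Y_{i,l}(t)$ is the conditional expectation of $\P(S_l>t\mid X_{l,i})-\pi_l(t)$ given $X_{i,l}$, so
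\begin{equation}\label{eq:Y}
|Y_{i,l}(t)|\le a_l(t),\qquad \Var Y_{i,l}(t)\le w_{l,i}(t)\enspace.
\end{equation}

\begin{lemma}\label{lem:key}
Let $1\le r\le2\log\sigma$ and let $\tau$ satisfy $\Lambda(\tau)\le r$. Then
\[\sum_i\E\big[Z_i(S_i)_+\,;\,S_i>\tau\big]\le\frac{Cr^2}\sigma\enspace.\]
\end{lemma}

\begin{proof}
Conditional tail functions are non-increasing. Hence, for $t'\le t$,
\begin{equation}\label{eq:bracket}
Z_i^J(t)\le Z_i^J(t')+\sum_{l\in J}\big(\pi_l(t')-\pi_l(t)\big)\enspace.
\end{equation}
Start from $\tau$ and place a point each time $\Lambda$ has decreased by $\sigma^{-2}$. This gives a deterministic set $\mathcal G\subset[\tau,\infty)$ of at most $\sigma^3$ points such that, for all $i$ and $J$,
\begin{equation}\label{eq:grid}
\sup_{t\ge\tau}Z_i^J(t)\le\sigma^{-2}+\max_{t\in\mathcal G}|Z_i^J(t)|\enspace.
\end{equation}
By \eqref{eq:Y} and Lemma~\ref{lem:infl}, for $t\ge\tau$,
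\begin{equation}\label{eq:bessel}
\sum_i\E\big[Z_i^J(t)^2\big]\le\sum_l\sum_{i\ne l}w_{l,i}(t)\le r\enspace.
\end{equation}
We sort the rivals according to their chance of exceeding $\tau$. Let $m_0=\lceil\frac14\log_2\sigma\rceil$ and
\[J_m=\{l:2^{-m}<\pi_l(\tau)\le2^{1-m}\}\quad(1\le m\le m_0),\qquad J_*=\{l:\pi_l(\tau)\le2^{-m_0}\}\enspace.\]
These sets form a partition of $I$, and we bound their contributions separately.

\medskip
\emph{The class $J_*$.} Let $\theta=\sigma^{-11/10}$ and $t\ge\tau$. For $l\in J_*$, we have $|Y_{i,l}(t)|\le h\sigma^{-1/4}+\sigma^{-10}\le\theta$. Lemma~\ref{lem:infl} also gives
\[\Var Z_i^{J_*}(t)\le4r\big(h^2\sigma^{-1/4}+\sigma^{-10}\big)\le\theta^2\enspace.\]
By Rosenthal's inequality \eqref{eq:ros} and by \eqref{eq:bessel},
\[\sum_i\E|Z_i^{J_*}(t)|^{52}\le C\theta^{50}r=C\sigma^{-55}r\enspace.\]
We combine this with \eqref{eq:grid}, the inequality $|z|\le\sigma^{-1}+\sigma^{51}|z|^{52}$ and $\sum_i\P(S_i>\tau)\le r$. This yields
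\begin{equation}\label{eq:c1}
\sum_i\E\big[Z_i^{J_*}(S_i)_+;S_i>\tau\big]\le\frac{2r}\sigma+C\sigma^{51}\sigma^3\sigma^{-55}r\le\frac{Cr}\sigma\enspace.
\end{equation}

\medskip
\emph{The class $J_m$, seen by a player with $\pi_i(\tau)<\sigma^{-8}$.} Let $K=|J_m|$, so that $K\le r2^m\le\sqrt\sigma$, and let
\[S_i'=S_i-\sum_{l\in J_m\setminus\{i\}}X_{i,l}\enspace.\]
This variable is independent of the process $Z_i^{J_m}$, and $S_i'\le S_i\le S_i'+K$. The event $\{S_i>\tau\}$ is contained in $A_i=\{S_i'>\tau-K\}$. By \eqref{eq:shift}, for every $i$,
\begin{equation}\label{eq:Ai}
\P(A_i)\le2\pi_i(\tau)+\sigma^{-8}\enspace.
\end{equation}
For the players considered here, $\P(A_i)\le3\sigma^{-8}$. Using \eqref{eq:grid}, the inequality $|z|\le\sigma^{-2}+\sigma^2z^2$, independence and \eqref{eq:bessel}, we obtain
\begin{equation}\label{eq:c2}
\sum_{i:\,\pi_i(\tau)<\sigma^{-8}}\E\big[Z_i^{J_m}(S_i)_+;S_i>\tau\big]\le\frac{2r}{\sigma^2}+3\sigma^{-8}\sigma^2\sigma^3r\le\frac{3r}{\sigma^2}\enspace.
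\end{equation}

\medskip
\emph{The class $J_m$, seen by a player with $\pi_i(\tau)\ge\sigma^{-8}$.} Given $S_i'$, the score $S_i$ is confined to an interval of length $K$, so a much smaller grid suffices. For $l\in J_m$ and $t\ge\tau$, \eqref{eq:hazard} gives $a_l(t)\le C2^{-3m/4}/\sigma$. By \eqref{eq:ros},
\[\big\|Z_i^{J_m}(t)\big\|_{18}\le C\sqrt K\,2^{-3m/4}/\sigma\le C\sqrt r\,2^{-m/4}/\sigma\enspace.\]
Fix $u\ge\tau$. By \eqref{eq:h}, the function $\sum_{l\in J_m}\pi_l$ decreases by at most $CK^2/\sigma$ on $[u,u+K]$. Start from $u$ and place a point in this interval each time the function has decreased by $2^{-m/4}/\sigma$. This gives at most $Cr^22^{9m/4}$ points, so by \eqref{eq:bracket},
\[\E\Big[\sup_{u\le t\le u+K}Z_i^{J_m}(t)_+\Big]\le\frac{2^{-m/4}}\sigma+C\big(r^22^{9m/4}\big)^{1/18}\,\frac{\sqrt r\,2^{-m/4}}\sigma\le\frac{Cr2^{-m/8}}\sigma\enspace.\]
We apply this conditionally on $S_i'$, with $u=\max(\tau,S_i')$. On $\{S_i>\tau\}$, the event $A_i$ holds and $S_i\in[u,u+K]$. Since $\P(A_i)\le3\pi_i(\tau)$ by \eqref{eq:Ai},
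\begin{equation}\label{eq:c3}
\sum_{i:\,\pi_i(\tau)\ge\sigma^{-8}}\E\big[Z_i^{J_m}(S_i)_+;S_i>\tau\big]\le\frac{Cr^22^{-m/8}}\sigma\enspace.
\end{equation}
The lemma follows by summing \eqref{eq:c2} and \eqref{eq:c3} over $m\le m_0$ and adding \eqref{eq:c1}.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}

Given $R_i$, the pairs still obtain independent results, and the scores of the players of $I\setminus\{i\}$ have variances at least $\sigma^2-1/4$. We can therefore apply \eqref{eq:orthant} to this conditional tournament, at the level $t=S_i$:
\[p_i\ge\prod_{l\ne i}\big(1-\pi_l(S_i)-Y_{i,l}(S_i)\big)-\varepsilon,\qquad\varepsilon=C\frac{(\log\sigma)^3}{\sigma^2}\enspace.\]
We compare this product with $\tilde p_i$ using Lemma~\ref{lem:prod} of the appendix. We have $|Y_{i,l}|\le C/\sigma$. Since $Y_{i,l}\ge-\pi_l$, we also have $|Y_{i,l}|\le Y_{i,l}+2\pi_l$. At every level, it follows that
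\[\sum_{l\ne i}|Y_{i,l}|\big(\pi_l+|Y_{i,l}|\big)\le\frac C\sigma\big((Z_i)_++3\Lambda\big)\enspace.\]
Therefore
\begin{equation}\label{eq:point}
\tilde p_i-p_i\le\varepsilon+Ce^{-\Lambda(S_i)}\Big(Z_i(S_i)_++\frac{\Lambda(S_i)}\sigma\Big)\enspace.
\end{equation}

Let $\rho=\min(|I|,\lceil\log\sigma\rceil)$ and $\tau_0=+\infty$. For $r=1,\ldots,\rho$, choose $\tau_r$ with $\Lambda(\tau_r)=r$. The events $\{S_i\le\tau_\rho\}$ contribute to \eqref{eq:tv} at most
\[\sum_i\E[\tilde p_i;S_i\le\tau_\rho]=\Pt\Big(\max_iS_i\le\tau_\rho\Big)=\prod_i\big(1-\pi_i(\tau_\rho)\big)\enspace.\]
This product is zero if $\rho=|I|$, and at most $e^{-\rho}\le1/\sigma$ otherwise. On $\{\tau_r<S_i\le\tau_{r-1}\}$, we have $r-1\le\Lambda(S_i)\le r$. Hence \eqref{eq:point} and Lemma~\ref{lem:key} give
\[\Delta(W,R_W)\le\frac1\sigma+\varepsilon\rho+\frac C\sigma\sum_{r\ge1}r^2e^{-r}\le\frac C\sigma\enspace,\]
which is \eqref{eq:main}.

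For \eqref{eq:topk}, let $L=\min(|I|,2k+8\log\sigma)$ and $n=\lceil\sigma^{2/3}\rceil$. Choose levels with $\Lambda(t_b)=L(1-(b-1)/n)$ for $1\le b\le n$, and put $t_{n+1}=+\infty$. Let $A$ be the event that at least $k$ scores exceed $t_1$ and that no interval $(t_b,t_{b+1}]$ contains two scores. The array in \eqref{eq:levels} determines whether $A$ holds, and on $A$ it determines $(W_1,\ldots,W_k)$.

Under $\Pt$, fewer than $k$ scores exceed $t_1$ with probability zero if $L=|I|$. Otherwise, Chernoff's bound shows that this probability is at most $e^{-L/8}\le1/\sigma$. Thus $\Pt(A^c)\le1/\sigma+n(L/n)^2$, and
\[\Delta(W_1,\ldots,W_k)\le\frac1\sigma+\frac{L^2}n+Cn^2L^2\,\frac{\log\sigma}{\sigma^2}\le Ck^2\,\frac{(\log\sigma)^3}{\sigma^{2/3}}\enspace.\]

\subsection{Conclusion of the proof of Theorem~\ref{thm:tie}}

We return to the original scores. Let $n=|I|\ge2$ and let $M$ be the number of players of $I$ with the top score. Under both $\P$ and $\Pt$, given the scores, $\xi_W$ is the maximum of $M$ uniform variables. Its conditional mean $M/(M+1)$ equals $1/2$ if $M=1$ and lies in $[2/3,1]$ otherwise. Since $\xi_W$ is part of $R_W$, \eqref{eq:main} gives
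\[\tfrac16\,\P(M\ge2)\le\E[\xi_W]-\tfrac12\le\tfrac12\,\Pt(M\ge2)+C/\sigma\enspace.\]
Let $S_{-i}=\max_{l\in I\setminus\{i\}}S_l$. By independence and \eqref{eq:hazard},
\[\Pt(M\ge2)\le\sum_i\widetilde\E\big[a_i(S_{-i})\big]\le\frac{C\sqrt{\log n}}\sigma\sum_i\Big(\widetilde\E\big[\pi_i(S_{-i})\big]+\frac1n\Big)+ne^{-c\sigma^2}\enspace.\]
The last sum equals $\Pt(M=1)+1\le2$. If $\log n\le c\sigma^2/2$, the last term is at most $C/\sigma$. Otherwise the theorem is trivial.

\section{Proof of Theorems~\ref{thm:BT}, \ref{thm:env} and~\ref{thm:BH}}\label{sec:appl}

Theorem~\ref{thm:main} allows us to work with independent scores, which can be coupled one by one with Gaussian variables. This gives Theorem~\ref{thm:BT}, once the players without any real chance have been discarded. The two limit theorems then reduce to the asymptotic study of $g_r(x)$.

\subsection{Comparison with Gaussian scores}

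\begin{lemma}\label{lem:gauss}
Let $A\ge1$ and $s\ge2$. Suppose that $|I|\le s^3$ and that there are real numbers $\mu$ and $x=(x_i)_{i\in I}$ such that, for all $i\in I$,
\[|\E S_i-\mu+sx_i|\le A\log s,\qquad\big|\sqrt{\Var S_i}-s\big|\le A\sqrt{\log s}\enspace.\]
Then $\sum_{i\in I}|\P(W=i)-g_i(x)|\le C_A(\log s)^{3/2}/s$, where $C_A$ depends only on $A$.
\end{lemma}

\begin{proof}
We may assume that $s$ is large in terms of $A$. Then $\sigma\ge s/2$, and by Theorem~\ref{thm:main} it suffices to treat independent scores. We realize them as $S_i=F_i^{-1}(\Phi(G_i))$, where $F_i$ is the distribution function of $S_i$. Write $s_i^2=\Var S_i$.

Apply Lemma~\ref{lem:cramer} to $S_i$ and to $-S_i$, and recall that $\varphi(y)/\Pb(y)$ is of order $1+y_+$ for $y\ge-1$. We get, for some $\delta=C(\log s)/s$,
\[\Phi(y-\delta)<F_i(\E S_i+ys_i)<\Phi(y+\delta)\qquad\text{whenever }|y|\le4\sqrt{\log s}\enspace.\]
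The event $B=\{\max_i|G_i|\le3\sqrt{\log s}\}$ has probability at least $1-2s^{-3/2}$. On $B$, we thus have $|S_i-\E S_i-s_iG_i|\le\delta s_i$ for all $i$, and so
\[\Big|\frac{S_i-\mu}s-(G_i-x_i)\Big|\le\delta':=C_A\frac{\log s}s\enspace.\]
On $B$, the maximizers of $S_i$ and of $G_i-x_i$ therefore coincide, unless the two largest values of $G_i-x_i$ are within $2\delta'$ of each other.

Let $M_i=x_i+\max_{l\ne i}(G_l-x_l)$, which is independent of $G_i$. Since $\varphi(y)\le(1+y_+)\Pb(y)$,
\[\sum_i\P\big(M_i\le G_i\le M_i+2\delta',\ G_i\le3\sqrt{\log s}\big)\le2\delta'\big(1+3\sqrt{\log s}\big)\sum_i\E\big[\Pb(M_i)\big]\enspace.\]
The last sum equals $\sum_ig_i(x)=1$, which proves the lemma.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:BT}}

Let $u_i=\log(v_1/v_i)$ and
\[D(u)=\sum_{j=1}^N\frac{v_j}{v_j+v_1e^{-u}}\enspace.\]
The number $L_i=N-1-S_i$ of defeats of player $i$ has mean $D(u_i)-1/2$ and variance $D'(u_i)-1/4$. We have $D(0)\le2s^2$, $D'(0)=s^2$ and $|D''|\le D'$. In particular,
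\begin{equation}\label{eq:D}
s^2e^{-u}\le D'(u)\le s^2e^u\qquad(u\ge0)\enspace.
\end{equation}

Let $k\ge32s^2$ be an integer. The variable $L_i$ stochastically dominates a binomial variable with parameters $i-1$ and $1/2$. Hoeffding's inequality gives $\P(L_i\le(i-1)/4)\le e^{-(i-1)/8}$. Moreover,
\[\P(L_1>k/4)\le e^{-k/4}\,\E e^{L_1}\le e^{4s^2-k/4}\le e^{-k/8}\enspace.\]
It follows that
\begin{equation}\label{eq:far}
\P(L_i\le L_1\text{ for some }i>k)\le e^{-k/8}+\sum_{j\ge k}e^{-j/8}\le10e^{-k/8}\enspace.
\end{equation}
This proves the last statement of the theorem. For the other two, we may assume that $s$ is large.

Let $u_*=12\sqrt{\log s}/s$ and $I=\{i:u_i\le u_*\}$. Each element of $I$ contributes at least $1/6$ to $s^2$, so $|I|\le6s^2$. For $i\notin I$, the variable $L_i+1$ stochastically dominates a sum of independent Bernoulli variables with mean $D(u_*)$ and variance $D'(u_*)$. By \eqref{eq:D},
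\[D(u_*)\ge D(0)+11s\sqrt{\log s},\qquad D'(u_*)\le2s^2\enspace.\]
By Bernstein's inequality, this sum falls $5s\sqrt{\log s}$ below its mean with probability at most $s^{-5}$. The same bound holds for $L_1$ to exceed its mean by that amount. Hence $\P(L_i\le L_1)\le2s^{-5}$ for $i\notin I$. A union bound up to $k=\lceil32s^2\rceil$, together with \eqref{eq:far}, gives
\begin{equation}\label{eq:outside}
\P(S_i\ge S_1\text{ for some }i\notin I)\le Cs^{-3}\enspace.
\end{equation}
The Gaussian scores behave in the same way. For $i\notin I$ we have $x_i^2/4\ge5\log s+u_i$, and $\sum_ie^{-u_i}\le4s^2$. Thus
\[\sum_{i\notin I}\P(G_i-x_i\ge G_1)\le\sum_{i\notin I}e^{-x_i^2/4}\le4s^{-3}\enspace.\]
In both models, we can therefore reserve the title to the players of $I$, at a cost $Cs^{-3}$. For $i\in I$, \eqref{eq:D} gives
\[\E S_i=N-\tfrac12-D(0)-sx_i+O(\log s),\qquad\sqrt{\Var S_i}=s+O(\sqrt{\log s})\enspace,\]
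with absolute constants. Lemma~\ref{lem:gauss} now yields \eqref{eq:BT}. The bound on ties follows from \eqref{eq:outside} and Theorem~\ref{thm:tie} applied to $I$.

\subsection{Gaussian scores with many contenders}

In the next lemma, all quantities except $\alpha$ and $A$ depend on $N$, and limits are taken as $N\to\infty$.

\begin{lemma}\label{lem:race}
Let $0\le x_1\le\cdots\le x_N$ and $n=\#\{r:x_r\le1\}$. Suppose that
\begin{equation}\label{eq:H1}
n\to\infty,\qquad\sum_re^{-x_r^2/4}\le n^{1+o(1)}\enspace,
\end{equation}
and let $t$ solve $\sum_r\Pb(t+x_r)=1$. Then $t\sim\sqrt{2\log n}$ and $\sum_r|g_r(x)-\Pb(t+x_r)|\to0$.

Let $\nu(z)=\#\{r:tx_r\le z\}$. Suppose in addition that, for some $K\to\infty$ and some constants $\alpha\ge0$ and $A>0$,
\begin{equation}\label{eq:H2}
\nu(z)/K\to z^\alpha\ \text{ for all }z>0,\qquad\nu(z)\le AKz^3\ \text{ for all }z\ge1\enspace.
\end{equation}
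Then $\sum_{r\ge1}|g_r(x)-K^{-1}\psi_\alpha(r/K)|\to0$, with the convention $g_r(x)=0$ for $r>N$.
\end{lemma}

\begin{proof}
For $y,x\ge0$, we have $\Pb(y+x)\le e^{-y^2/2}e^{-x^2/2}$. Hence
\[n\Pb(t+1)\le1\le e^{-t^2/2}n^{1+o(1)}\enspace,\]
which gives $t\sim\sqrt{2\log n}$. For fixed $\delta>0$,
\[\sum_{r:\,x_r>\delta t}\Pb(t-1+x_r)\le e^{-(t-1)^2/2}e^{-\delta^2t^2/4}n^{1+o(1)}\to0\enspace.\]
This remains true for a sequence $\delta\to0$ decreasing slowly enough, which we now fix. Uniformly for $x_r\le\delta t$ and for $y$ in a compact set,
\[t^{-1}\varphi(t+y/t+x_r)\sim\Pb(t+y/t+x_r)\sim e^{-y}\,\Pb(t+x_r)\enspace.\]
Since $\max_j\Pb(t-1+x_j)\to0$, it follows that $\prod_{j\ne r}\Phi(t+y/t+x_j)\to\exp(-e^{-y})$ with the same uniformity. Thus, for fixed $b>0$ and uniformly for $x_r\le\delta t$,
\[g_r(x)\ge(1-o(1))\,\Pb(t+x_r)\int_{-b}^be^{-y}\exp(-e^{-y})\,dy\enspace.\]
The integral tends to $1$ as $b\to\infty$, so $\sum_r(\Pb(t+x_r)-g_r(x))_+\to0$. Both sequences sum to $1$, and the first claim follows.

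For the second claim, put $x_r=\infty$ for $r>N$ and $f_N(y)=\Pb(t+x_{\lceil Ky\rceil})/\Pb(t)$ for $y>0$. By \eqref{eq:H2}, $tx_{\lceil Ky\rceil}\to y^{1/\alpha}$. When $\alpha=0$, this limit is read as $0$ for $y<1$ and $\infty$ for $y>1$. The ratio $\Pb(t+x)/\Pb(t)$ is at most $e^{-tx}$, and it tends to $e^{-z}$ if $tx\to z$. Hence $f_N\to\Gamma(1+\alpha)\psi_\alpha$ almost everywhere.

For $r\le N$, we have $r\le\nu(tx_r)\le AK\max(1,tx_r)^3$. This gives $f_N(y)\le\exp(1-(y/A)^{1/3})$, so the convergence holds in $L^1(\mathbb R_+)$. Since $\int f_N=1/(K\Pb(t))$, we get $K\Pb(t)\to1/\Gamma(1+\alpha)$. Finally, as $\psi_\alpha$ is bounded and non-increasing,
\[\sum_{r\ge1}\Big|\Pb(t+x_r)-\frac1K\psi_\alpha\Big(\frac rK\Big)\Big|=\int_0^\infty\Big|K\Pb(t)f_N(y)-\psi_\alpha\Big(\frac{\lceil Ky\rceil}K\Big)\Big|\,dy\to0\enspace.\qedhere\]
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:env}}

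Almost surely $V_1\to1$, so $s_N^2/N\to\vartheta$ by the law of large numbers. The probabilities $g_r(x)$ do not change when a constant is added to all the $x_r$. By Theorem~\ref{thm:BT}, it is therefore enough to study $g_r(x)$ for $x_r=-s_N\log V_r$.

Let $F(u)=Q(e^{-u})$ and $B_N(u)=\#\{i\le N:-\log U_i\le u\}$. This variable is binomial with mean $NF(u)$. Under \eqref{eq:A}, for any deterministic sequence $u_N=N^{-1/2+o(1)}$, Chernoff's bound and the Borel-Cantelli lemma give
\begin{equation}\label{eq:count}
B_N(u_N)\sim NF(u_N)=N^{1-\alpha/2+o(1)}\qquad\text{almost surely}\enspace.
\end{equation}

\emph{First statement.} As $s_N^2\le N/4$, we have almost surely
\[B_N(N^{-1/2})\le n\le e^{1/4}\sum_re^{-x_r^2/4}\le e^{1/4}B_N(N^{-1/2}\log N)+o(1)\enspace.\]
By \eqref{eq:count}, $n=N^{1-\alpha/2+o(1)}$ and \eqref{eq:H1} holds. The first part of Lemma~\ref{lem:race} applies.

\medskip
\emph{Second statement.} Regular variation implies \eqref{eq:A} and $F(u)\sim Q(1-u)$. Let $\beta_N=\sqrt{(2-\alpha)\vartheta N\log N}$. Then $K_N\sim NF(1/\beta_N)$ and, almost surely, $t_Ns_N\sim\beta_N$. We check \eqref{eq:H2} for $K=K_N$ and $\nu(z)=B_N(z/(t_Ns_N))$.

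By \eqref{eq:count}, almost surely $B_N(z/\beta_N)/K_N\to z^\alpha$ for all rational $z>0$. The first condition follows by monotonicity. Next, Potter's bound \cite[Theorem~1.5.6]{BGT} gives $F(zu)\le2z^3F(u)$ when $z\ge1$ and $zu$ is small enough. Since $F$ is positive and bounded, this extends to all $z\ge1$ and all small $u$, with a larger constant. By Chernoff's bound, there is a constant $A$ such that, for large $N$ and all integers $j\ge0$,
\[\P\big(B_N(2^j/\beta_N)>A8^jK_N\big)\le\exp(-8^jK_N)\enspace.\]
These probabilities are summable in $j$ and $N$. The second condition follows from the Borel-Cantelli lemma and monotonicity, after enlarging $A$. The second part of Lemma~\ref{lem:race} applies.

\medskip
\emph{Third statement.} Here $NF(y/\sqrt N)\to\kappa y^2$. By the Poisson limit of binomial counts, $(x_1,\ldots,x_k)$ converges in distribution to $(x_1^*,\ldots,x_k^*)$ for each fixed $k$. The vector $g(x_1,\ldots,x_k)$, completed by zeros, is a continuous function of these variables. Its $\ell^1$ distance to $g(x)$ is at most
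\[2\sum_{r>k}\P(G_r-x_r\ge G_1-x_1\mid x)\le2\sum_{r>k}e^{-(x_r-x_1)^2/4}\le2e^{x_1^2/4-x_k^2/16}\sum_re^{-x_r^2/16}\enspace.\]
As $F(u)/u^2$ is bounded, $N\,\E[\exp(-bN\log^2U)]$ is bounded in $N$ for every $b>0$. Since $s_N^2/N\to\vartheta$, the last sum is tight. The right-hand side thus tends to $0$ in probability when $N\to\infty$ and then $k\to\infty$. The same bound holds for $x^*$, and it tends to $0$ almost surely because $T_r/r\to1$. This proves the convergence in $\ell^1$.

\subsection{Conclusion of the proof of Theorem~\ref{thm:BH}}

All the scores have variance $s^2=(N-1)p(1-p)$, and $\E S_r=(N-1)p-sx_r$ with $x_r=(2p-1)(r-1)/s$. For large $N$ we have $N\le s^3$, so Lemma~\ref{lem:gauss} applies to the whole set of players. In Lemma~\ref{lem:race}, $n\sim s/(2p-1)$ and $\sum_re^{-x_r^2/4}=O(n)$, hence $t\sim\sqrt{\log N}$. Finally,
\[\nu(z)=\min\Big(N,\ 1+\Big\lfloor\frac{zs}{(2p-1)t}\Big\rfloor\Big)\]
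satisfies \eqref{eq:H2} with $\alpha=1$ and $K=K_N$. Since $\psi_1(y)=e^{-y}$, the theorem follows.

\appendix
\section*{\large Appendix}

We use two classical results in the following forms, see \cite{Pet}. Let $S$ be a constant plus a finite sum of independent variables with values in $[0,1]$, and let $s^2=\Var S$. The Berry-Esseen bound states that
\[\sup_y\big|\P(S-\E S\le ys)-\Phi(y)\big|\le C/s\enspace.\]
Let $q\ge2$ and let $Z$ be a sum of independent centered variables bounded by $\theta$ in absolute value, with $\Var Z\le\theta^2$. Rosenthal's inequality gives
\begin{equation}\label{eq:ros}
\E|Z|^q\le C_q\,\theta^{q-2}\,\Var Z\enspace.
\end{equation}

The next lemma is Cram\'er's moderate deviation estimate. We include its standard proof to show that the constants are absolute.

\begin{lemma}\label{lem:cramer}
Let $S$ be as above, with $s\ge1$. For $0\le y\le s^{1/3}$,
\[\P(S-\E S>ys)=\Pb(y)\Big(1+O\Big(\frac{1+y^3}s\Big)\Big)\enspace.\]
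\end{lemma}

\begin{proof}
Suppose that $\E S=0$ and take $\lambda=y/s$ in \eqref{eq:tilt}. We get
\[\Var_\lambda S=s^2(1+O(y/s)),\quad\E_\lambda S=ys+O(y^2),\quad\log\E e^{\lambda S}=y^2/2+O(y^3/s)\enspace.\]
Under $\P_\lambda$, the distribution function of $T=S/s-y$ is therefore within $O((1+y^2)/s)$ of $\Phi$. Hence
\begin{align*}
\P(S>ys)&=e^{-y^2/2+O(y^3/s)}\,\E_\lambda\big[e^{-yT};T>0\big]\\
&=e^{O(y^3/s)}\Big(\Pb(y)+e^{-y^2/2}\,O\Big(\frac{1+y^2}s\Big)\Big)\enspace.
\end{align*}
It remains to use $e^{-y^2/2}\le C(1+y)\Pb(y)$.
\end{proof}

The last lemma is the product inequality used in \eqref{eq:point}.

\begin{lemma}\label{lem:prod}
Let $(q_l)$ and $(y_l)$ be finite families such that $q_l$ and $q_l+y_l$ belong to $[0,1]$ and $|y_l|\le1/4$. Then
\[\prod_l(1-q_l)-\prod_l(1-q_l-y_l)\le Ce^{-\sum_lq_l}\bigg[\Big(\sum_ly_l\Big)_++\sum_l|y_l|\big(q_l+|y_l|\big)\bigg]\enspace.\]
\end{lemma}

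\begin{proof}
Let $B=\{l:q_l>1/2\}$. For $l\notin B$, we have $\log(1-y_l/(1-q_l))\ge-y_l-4|y_l|(q_l+|y_l|)$. Thus
\[\prod_{l\notin B}(1-q_l-y_l)\ge(1-d)\prod_{l\notin B}(1-q_l),\qquad d=\Big(\sum_{l\notin B}y_l\Big)_++4\sum_{l\notin B}|y_l|\big(q_l+|y_l|\big)\enspace.\]
First replace the factors $1-q_l$, $l\in B$, one at a time by $(1-q_l-|y_l|)_+$, which is at most $1-q_l-y_l$. Then replace all the other factors using the last display. This bounds the difference of the two products by
\[\sum_{l\in B}|y_l|\prod_{m\ne l}(1-q_m)+d\prod_l(1-q_l)\le e^{1-\sum_lq_l}\Big(d+\sum_{l\in B}|y_l|\Big)\enspace.\]
We conclude with $(\sum_{l\notin B}y_l)_+\le(\sum_ly_l)_++\sum_{l\in B}|y_l|$ and $|y_l|\le2q_l|y_l|$ for $l\in B$.
\end{proof}

\end{document}
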